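\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal sphere packings with root-lattice layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a root lattice of rank $n-2$ whose squared covering radius is at most $3/2$. We prove that no sphere packing of $\R^n$ made of parallel layers congruent to $L$ is denser than the laminated lattice $\Lambda_n$. The layers may be translated and rotated independently. In particular, for $3\le n\le10$ the lattice $\Lambda_n$ is optimal among all packings that fiber over $\Lambda_{n-2}$. We also find the optimal density of $D_{n-1}$-layered packings for $9\le n\le12$. The case $n=9$ settles a problem left open by Salmon: the fluid diamond packings remain optimal when arbitrary phases and rotations are allowed, although the linear programming bound ceases to be sharp. The proofs use inequalities for three layers and need no computer.
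\end{abstract}

\section{Introduction}

A \emph{packing} is a set $P\subset\R^n$ with minimal distance at least $\sqrt2$. Its \emph{density} is $\limsup_{T\to\infty}\#(P\cap B_T)/\vol B_T$. Root lattices have minimal squared norm $2$, juxtaposition denotes orthogonal sum, $\det L$ is the squared covolume, and $R=R(L)$ is the covering radius. At this scale the laminated lattice $\Lambda_n$ has density $d_n^{-1/2}$, where \cite[Ch.~6]{SPLAG}
\[
\begin{array}{c|cccccccccc}
n&3&4&5&6&7&8&9&10&11&12\\\hline
d_n&4&4&4&3&2&1&1&3/4&1/2&1/4
\end{array}
\]
For $n\le9$ this is the best density known.

Let $L$ be a full-rank lattice in $\R^m$. We call $P$ \emph{$L$-layered} if it is a disjoint union of sets $\{b_i\}\times X_i\subset\R^{n-m}\times\R^m$, where each \emph{layer} $X_i$ is congruent to $L$. The $b_i$ are the \emph{base points}. These are fibered packings in the sense of Conway and Sloane \cite{CS}. The packing is \emph{aligned} if all $X_i$ are translates of $L$.

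\subsection*{Previous results}

Salmon \cite{Sal} studies aligned packings by linear programming (LP). In codimension one he obtains sharp bounds when $R^2\le3/2$. For $D_8$ in $\R^9$ he obtains the sharp bound only when all layers lie in $D_8^*$, and he leaves open arbitrary translates and rotated layers \cite[\S3.2]{Sal}.

In codimension two his sharp cases are the sections of $E_8$, which rest on Viazovska's theorem \cite{Via}, and, conditionally, $L=A_2$ and $L=D_4$. The condition was sharpness of the planar Cohn--Elkies bound, which has since been proved \cite{OAI}. The density bounds for $L=A_2,A_2^2,D_4,E_6,E_8$ also follow directly from Thue's theorem on circle packing. For $L=A_3$, Salmon shows that the LP cannot prove Conjecture~4.1 of Cohn and Rajagopal \cite{CR}. That conjecture is the sharp bound for aligned $A_3$-layered packings of $\R^5$ with all layers in $A_3^*$.

The strongest general result we know in codimension two is due to B\"or\"oczky, Heppes and Makai \cite[Prop.~2.6]{BHM}, who extend \cite{BKM}. It says that if $R(L)^2\le1$, then no aligned $L$-layered packing is denser than the densest lattice packing. Among root lattices this covers $A_1,A_2,A_1^2,A_3,D_4,E_8$. Together with the Korkine--Zolotareff theorem that $D_5$ is the densest lattice in $\R^5$, it already implies the Cohn--Rajagopal conjecture. This seems to have been overlooked, and the credit for that case belongs to \cite{BHM}.

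\subsection*{New results}

For root lattices we raise the threshold from $1$ to $3/2$ and drop alignment.

\begin{theorem}\label{thm:main}
Let $L$ be a root lattice of rank $n-2\ge1$ with $R(L)^2\le3/2$. The maximal density of an $L$-layered packing of $\R^n$ is $d_n^{-1/2}$, the density of $\Lambda_n$.
\end{theorem}

There are eighteen such lattices (Table~\ref{tab}). They include $\Lambda_1,\dots,\Lambda_8$ and every irreducible root lattice of rank at most $5$. The following nine are not covered by the results above, even for aligned packings:
\begin{gather*}
A_1A_2,\ A_1^3\quad(n=5),\qquad A_4,\ A_1A_3\quad(n=6),\qquad A_5,\ D_5,\ A_1D_4\quad(n=7),\\
E_7\quad(n=9),\qquad A_1E_8\quad(n=11).
\end{gather*}

The next theorem answers Salmon's question and goes three dimensions further.

\begin{theorem}\label{thm:D}
For $9\le n\le12$, the maximal density of a $D_{n-1}$-layered packing of $\R^n$ is $d_n^{-1/2}=2/\sqrt{13-n}$. For $n=9$, the cylinder LP bound of \cite{Sal} is at least $8/7$ times this optimum.
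\end{theorem}

Finally, the five-dimensional construction of Cohn and Rajagopal is complete in the following sense.

\begin{theorem}\label{thm:eq}
Let $P\subset\R^5$ be an $A_3$-layered packing of density $1/2$ whose set of base points is invariant under a lattice of rank two. After an isometry, all layers are cosets of $A_3$ in $A_3^*$. The base points are the vertices of an edge-to-edge tiling by unit squares and triangles with sides $1,\sqrt5/2,\sqrt5/2$.
\end{theorem}

Theorem~\ref{thm:main} combines inequalities for three layers (Sections~\ref{sec:frames} and~\ref{sec:alcoves}) with a planar theorem (Section~\ref{sec:plane}). The plan of reducing to triangles in the base comes from \cite{BKM,BHM}. The planar theorem of \cite{BHM} never gives an area per point larger than the squared minimal distance. The cases $A_1^3,A_1A_3,A_5,E_7$ need more than that, and our planar theorem provides it.

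\subsection*{Notation}

Put $q_{ij}=\dist(X_i,X_j)^2$. Then $q_{ij}\le R^2$, and the packing condition is
\begin{equation}\label{eq:pack}
|b_i-b_j|^2\ge2-q_{ij}\qquad(i\ne j).
\end{equation}
Suppose that the ball $B_T$ in the base contains at most $\delta\vol B_T+O((1+T)^{n-m-1})$ base points, counted with multiplicity. Then $P$ has density at most $\delta/\sqrt{\det L}$. Indeed, attaching to each point its Voronoi cell within its layer gives
\[
\#(P\cap B_T)\sqrt{\det L}\le\int_{\R^m}\#\{i:|b_i|^2+|y|^2\le(T+R)^2\}\,dy .
\]
So it suffices to count base points.

\section{A planar theorem}\label{sec:plane}

The letters $a,b,c$ denote the \emph{squared} distances among three distinct points, in any order.

\begin{theorem}\label{thm:plane}
Let $0<g\le h\le2g$, $D=g+h$ and $0<\alpha\le\sqrt{gh}$. Put $k=1$ if $h=2g$, and $k=2$ otherwise. Suppose $S\subset\R^2$ satisfies:
\begin{itemize}
\item[\rm(P1)] all squared distances between distinct points are at least $g$;
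\item[\rm(P2)] if three points have $a+b<D$, then $c\ge D+k(D-a-b)$;
\item[\rm(P3)] if three points have $a,b,c<D$, then their triangle has area at least $\alpha/2$.
\end{itemize}
Then a disc of radius $T$ contains at most $\pi(T+\sqrt D)^2/\alpha$ points of $S$.
\end{theorem}

When $h=g$, condition (P2) is vacuous and this is a variant of the planar theorem of \cite{BHM}. The proof uses the classical device of truncated Voronoi cells. Rescale so that $D=1$; then $1/3\le g\le1/2$. Define
\[
\Phi(a)=\arccos\sqrt a-\sqrt{a(1-a)}=\int_a^1\sqrt{\frac{1-s}{s}}\,ds,
\qquad \kappa=1-\frac{4\sqrt{gh}}\pi .
\]
Thus $\Phi(a)$ is the area of the cap cut from the unit disc by a line at distance $\sqrt a$ from its center. Both $\Phi(a)$ and $y\mapsto\Phi(y^2)$ are decreasing and strictly convex, and $\Phi(g)+\Phi(h)=\kappa\pi/2$. We need two estimates:
\begin{equation}\label{eq:num}
(1+k)\kappa>\frac1{2h},\qquad \Phi(h)>\frac{\kappa\pi}3\cdot\frac{1-\sqrt h}{\sqrt g}.
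\end{equation}
The first holds because $\kappa\ge1-2/\pi>1/3$ always, and $3/8<\kappa<2/5$ when $g=1/3$. The second is equivalent to
\[
g\,(1+\sqrt{1-g})\int_0^1\sqrt{\frac t{1-gt}}\,dt>\frac{\kappa\pi}3 .
\]
On $[1/3,1/2]$ the left side increases with $g$ and the right side decreases, so it suffices to take $g=1/3$. There $\Phi(2/3)>0.144$, while $\frac{\kappa\pi}3(\sqrt3-\sqrt2)<0.135$.

\begin{lemma}\label{lem:corner}
Let $a,b\in[g,1]$ and $\gamma\in(0,2\pi]$. If $\gamma<\pi$, assume that $c=a+b-2\sqrt{ab}\cos\gamma$ satisfies $c\ge1+k\max(0,1-a-b)$. Then
\[
\Phi(a)+\Phi(b)\le\kappa\gamma,
\]
with equality only if $\{a,b\}=\{g,h\}$ and $\gamma=\pi/2$.
\end{lemma}

\begin{proof}
If $\gamma\ge\pi$, then $\Phi(a)+\Phi(b)\le2\Phi(g)<\kappa\pi$. So let $\gamma<\pi$, $a\le b$ and $\sigma=a+b$.

\emph{Case $\sigma<1$.} We have
\[
\gamma-\frac\pi2\ge-\cos\gamma=\frac{c-\sigma}{2\sqrt{ab}}\ge(1+k)\frac{1-\sigma}\sigma>0 .
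\]
On $[g,h]$ the function $(s+g)^2/s$ increases to $1/h$. Hence $\sqrt{(1-s)/s}\le1/(2s)\le1/(2h(s+g)^2)$ on that interval. By convexity and \eqref{eq:num},
\[
\Phi(a)+\Phi(b)\le\Phi(g)+\Phi(\sigma-g)
=\frac{\kappa\pi}2+\int_{\sigma-g}^h\sqrt{\frac{1-s}s}\,ds
\le\frac{\kappa\pi}2+\frac{1-\sigma}{2h\sigma}<\kappa\gamma .
\]

\emph{Case $\sigma\ge1$.} Now $\cos\gamma\le z:=(a+b-1)/(2\sqrt{ab})$, and $0\le z\le1/2$ because $a+b-1\le ab$. Hence $\gamma\ge\pi/2-\arcsin z\ge\pi/2-\pi z/3$. It suffices to show that
\[
\Psi(a,b):=\Phi(a)+\Phi(b)+\kappa\pi z/3\le\kappa\pi/2,
\]
with equality only at $(g,h)$. Moving $a$ and $b$ apart with fixed sum strictly increases $\Psi$, so we may assume $a=g$ or $b=1$.

If $a=g$, write $b=y^2$ with $\sqrt h\le y\le1$. Then $z=(y^2-h)/(2y\sqrt g)\le(y-\sqrt h)/\sqrt g$, so
\[
\Psi\le\Phi(g)+\Phi(y^2)+\frac{\kappa\pi}3\cdot\frac{y-\sqrt h}{\sqrt g}.
\]
The right side is convex in $y$. It equals $\kappa\pi/2$ at $y=\sqrt h$, and is smaller at $y=1$ by \eqref{eq:num}.

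If $b=1$, write $a=y^2$ with $\sqrt g\le y\le1$. Then $\Psi=\Phi(y^2)+\kappa\pi y/6$ is convex. It is less than $\kappa\pi/2$ at $y=\sqrt g$ by the previous paragraph, and it equals $\kappa\pi/6$ at $y=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Join two points of $S$ by an edge when their distance is less than $1$. By (P2), $a+b\le c<1$ is impossible. This means:
\begin{equation}\label{eq:G}
\text{the closed disc having an edge as diameter contains no third point of }S.
\end{equation}
So no edge passes through a third point, and three mutually adjacent points form an acute triangle. Also, edges do not cross, since a convex quadrilateral has a non-acute angle.

The rays from a non-isolated point $p$ through its neighbors cut the plane into wedges, which we call \emph{corners}. A point of degree one has a single corner, of angle $2\pi$. Call a corner \emph{closed} if its angle is less than $\pi$ and its two bounding neighbors are adjacent, and \emph{open} otherwise. To each corner at $p$ we assign a region lying in that corner, in the Voronoi cell $V(p)$, and within distance $1$ of $p$.

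\emph{Closed corners.} Consider a triangle of the graph. As it is acute, its circumdisc is covered by the three discs having its sides as diameters. So the circumdisc contains no further point of $S$, no edge enters the triangle, and its three angles are closed corners. Every closed corner arises in this way from exactly one triangle.

Join the circumcenter to the midpoints of the sides. This cuts the triangle into three quadrilaterals. The one at $p$ lies in $V(p)$, because its four vertices do, and we assign it to the corner at $p$. By (P3) these three corners, of total angle $\pi$, receive total area at least $\alpha/2$.

\emph{Open corners.} Put $p=0$. Let the corner have angle $\gamma$ and bounding neighbors $u,v$, with $a=|u|^2$ and $b=|v|^2$. Start with the open sector of radius $1/2$ in this corner. The line through $0$ and $u$ bisects the cap $\{|x|\le1/2,\ \ip xu\ge a/2\}$. Remove the half on the side into which the corner opens from the ray through $u$, and do the same for $v$. By (P2) and Lemma~\ref{lem:corner}, the remaining set $U$ has area at least
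\[
\frac{\gamma-\Phi(a)-\Phi(b)}8\ge\frac{\gamma\sqrt{gh}}{2\pi}\ge\frac{\alpha\gamma}{2\pi}.
\]
We check that $U\subset V(0)$. Suppose $x\in U$ and $s\in S\setminus\{0\}$ satisfy $\ip xs\ge|s|^2/2$. Then $|s|<1$, so $s$ is a neighbor of $0$ and is not interior to the corner. Turning from $x$ to $s$ through the acute angle between them, we first meet a bounding ray, say the one through $u$ (possibly $u=s$). Write $x=\theta u+x'$ with $x'\perp u$. Then $\ip{x'}s\le0$, and $0<\theta<1/2$ because $x$ was not removed. By \eqref{eq:G}, $\ip us\le|s|^2$. Hence $\ip xs<|s|^2/2$, a contradiction.

\emph{Summation.} To an isolated point assign the disc of radius $1/2$ about it. This disc lies in its Voronoi cell and has area $\pi/4>\alpha$. All the regions have disjoint interiors, and the angles at each non-isolated point sum to $2\pi$. So for finite $S$ the regions have total area at least $\alpha\,\#S$. The hypotheses pass to subsets, so we may apply this to the points in a disc of radius $T$.
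\end{proof}

To verify (P3) we use a comparison. Say that $(a,b,c)$ \emph{dominates} a list of triples if it is coordinatewise at least some convex combination of permutations of those triples.

\begin{lemma}\label{lem:pedoe}
Suppose the squared sides of an acute triangle dominate a list of triples, each being the squared sides of a triangle of area at least $\alpha/2$. Then its area is at least $\alpha/2$. Equality forces it to be congruent to a triangle of the list.
\end{lemma}

\begin{proof}
The Neuberg--Pedoe inequality \cite{Ped} states that triangles with squared sides $(a,b,c)$, $(a',b',c')$ and areas $\Delta,\Delta'$ satisfy
\[
a'(b+c-a)+b'(c+a-b)+c'(a+b-c)\ge16\Delta\Delta',
\]
with equality exactly when they are similar. For an acute triangle $(a,b,c)$, the left side is a linear form in $(a',b',c')$ with positive coefficients, and its value at $(a,b,c)$ is $16\Delta^2$. Domination therefore gives $16\Delta^2\ge8\Delta\alpha$. Equality forces similarity to a listed triangle of the same area.
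\end{proof}

\section{Layers with a coordinate frame}\label{sec:frames}

For $0\le u\le1/2$ put $\psi(u)=\min\{u/2,\ \frac14\sin^2\pi u\}$. The ratio
\[
u^2/\psi(u)=\max\{2u,\ (2u/\sin\pi u)^2\}
\]
is increasing. It equals $2u$ on $[1/4,1/2]$, where $\sin^2\pi u\ge2u$ by concavity. In particular $u^2\le\psi(u)$.

Suppose that the vectors of some fixed length in $L^*$ form exactly $r$ mutually orthogonal pairs $\pm\xi$, where $r=1$ or $r=\operatorname{rank}L$. Each congruent copy $X$ of $L$ then has a \emph{frame} $F(X)$ of $r$ such pairs. For $\pm\xi\in F(X)$, the function $\ip\xi\cdot$ is constant modulo $1$ on $X$. So the following does not depend on the choice of $x\in X$:
\[
G_X(y)=\sum_{\pm\xi\in F(X)}\psi\big(\dist(\ip\xi{y-x},\Z)\big),
\]
where the sum has one term for each pair.

\begin{lemma}\label{lem:frame}
For three copies $X_1,X_2,X_3$, the numbers $G_{ij}=\inf_{y\in X_j}G_{X_i}(y)$ satisfy $G_{12}+G_{13}+G_{23}\le r/2$.
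\end{lemma}

\begin{proof}
Average $G_{X_i}$ over larger and larger boxes in $X_j$. If $\pm\xi\in F(X_i)\setminus F(X_j)$, then $\xi$ is not in the dual of the lattice of $X_j$. So $e^{2\pi\sqrt{-1}\ip\xi y}$ has mean zero, and the term of $\xi$ has upper mean at most $1/8$. If $\pm\xi$ is in both frames, its term is constant and at most $1/4$. If it is in all three frames, its three terms sum to at most $1/2$, since the distances among three points of $\R/\Z$ sum to at most $1$.

Let $s$ pairs lie in all three frames and $t$ pairs in exactly two. Any two of these $s+t$ pairs share a frame. This gives $s+t\le r$, directly if $r=1$ and by orthogonality if $r$ is the rank. The total is therefore at most
\[
\frac s2+\frac t4+\frac{3(r-s)-t}8=\frac{3r+s+t}8\le\frac r2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:AD}
Consider three congruent copies of $L$, and write $\sum q=q_{12}+q_{13}+q_{23}$.
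\begin{itemize}
\item[\rm(a)] If $L=A_1^r$, then $\sum q\le r$. If $L=A_1K$ with $K\in\{A_2,D_4,E_8\}$, then $\sum q\le1+3R(K)^2$.
\item[\rm(b)] If $L=D_m$ with $m\ge5$, then either some $q_{ij}\le\tau:=\max\{1,\,m/4-1\}$, or $\sum q\le m/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The vectors of squared length $1/2$ in $L^*$ are the generators of the factors $A_1^*$; use them as the frame. Since $u^2\le\psi(u)$, we have $\dist(y,X)^2\le2G_X(y)+R(K)^2$, with $K=0$ in the first case. Apply Lemma~\ref{lem:frame}.

(b) The unit vectors of $D_m^*$ are $\pm e_1,\dots,\pm e_m$; use them as the frame. Given $y\in\R^m$, let $u_i=\dist(y_i,\Z)$ and $\mu=\max u_i$. Round $y$ to a nearest integer vector. If its coordinate sum is odd, round the worst coordinate the other way. This shows that
\[
\dist(y,D_m)^2\le1-2\mu+\sum u_i^2 .
\]
If $\mu\le1/4$, the right side is at most $1-2\mu+m\mu^2\le\max\{1,\frac12+\frac m{16}\}\le\tau$. If $\mu\ge1/4$, then $u_i^2\le2\mu\,\psi(u_i)$, so the right side is at most $1+2\mu(G-1)\le\max\{1,G\}$, where $G=G_{D_m}(y)$. Hence $q_{ij}\le\max\{\tau,G_{ij}\}$, and Lemma~\ref{lem:frame} applies.
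\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $m=n-1$ and $w=\sqrt{3-m/4}=\sqrt{d_n}$.

\emph{Upper bound.} Take three layers with base points $b_1\le b_2\le b_3$. If some $q_{ij}\le m/4-1$, then \eqref{eq:pack} gives $b_3-b_1\ge w$. Otherwise Lemma~\ref{lem:AD}(b) gives
\[
2(b_3-b_1)^2\ge\sum_{i<j}(b_i-b_j)^2\ge6-m/2=2w^2 .
\]
So a half-open interval of length $w$ carries at most two layers. As $D_m$ has covolume $2$, the density is at most $1/w$.

\emph{Attainment.} Let $v=((\frac12)^8,0^{m-8})$ and $v'=((\frac12)^4,0^4,(\frac12)^{m-8})$, where exponents denote repetition. The lattice generated by $\{0\}\times D_m$, $(0,v)$ and $(w,v')$ has covolume $w$. Its nonzero vectors at height $0$ have squared norm at least $2$. Those at height $\pm w$ have $m-4$ half-integer coordinates in $\R^m$, and $w^2+(m-4)/4=2$. All other heights are at least $\sqrt2$ in absolute value, except $\pm2w=\pm1$ when $m=11$. In that case $2v'$ has odd coordinate sum, so the component in $\R^m$ has squared norm at least $1$.

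\emph{The LP.} The cylinder LP bounds the number of layers per unit length, whose true maximum for $n=9$ is $2$. By weak duality \cite[\S2.1]{Sal}, its value is at least $\widehat\mu(\{0\})$ for any tempered measure $\mu\ge0$ on $\R^9/D_8$ with $\widehat\mu\ge0$, $\mu(\{0\})=1$, and no other mass at distance less than $\sqrt2$ from $0$. Let $s_i\in\R^9$ have $i$th coordinate $0$ and all other coordinates $1/2$. With $\delta$ denoting counting measure, take
\[
\mu=\delta_{D_9/D_8}+\frac1{14}\sum_{i=1}^9\delta_{(\Z^9+s_i)/D_8}.
\]
The support condition is clear. By Poisson summation, $\widehat\mu$ is supported on $D_9^*$. It has mass $1$ at each point of $D_9^*\setminus\Z^9$, and mass $1+(-1)^j(9-2j)/7\ge0$ at each point of $\Z^9$ with $j$ odd coordinates. Thus $\widehat\mu(\{0\})=16/7$.
\end{proof}

\section{Three layers of type $A_3$, $A_4$, $A_5$ or $E_7$}\label{sec:alcoves}

Let $L$ be one of these lattices, with Weyl group $W$ and fundamental weights $\omega_i$, numbered as in \cite{Bou}. We use the following standard facts \cite[Chs.~4 and 21]{SPLAG}.

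The group $W$ acts trivially on $L^*/L$. The \emph{alcove} $\mathcal A$ is the simplex with vertices $0$ and $\omega_i/n_i$, where the $n_i$ are the coefficients of the highest root. Let $N(y)$ be the largest inner product of $y$ with a root. This is a $W$-invariant norm taking integer values on $L^*$, and $\mathcal A$ has $N$-diameter $1$. The Voronoi cell of $L$ is $W\mathcal A=\{N\le1\}$. Consequently $N\ge1$ on $L^*\setminus\{0\}$ and $N\ge2$ on $L\setminus\{0\}$. Every vector $t$ has a \emph{representative} $x\in\mathcal A$ with $t\in Wx+L$, and $\dist(t,L)=|x|$.

For $A_m$ the vertices of $\mathcal A$ are $\omega_0=0,\omega_1,\dots,\omega_m$. The weight $\omega_i$ has class $i$ in $L^*/L=\Z/(m+1)$, and $\ip{\omega_i}{\omega_j}=i(m+1-j)/(m+1)$ for $i\le j$.

For $L=A_3,A_5,E_7$, put $\omega=\omega_2,\omega_3,\omega_7$ respectively. This is the unique vertex of $\mathcal A$ of length $R$, and $2\omega\in L$. For $E_7$ put $v=\omega_2/2$, so that $|v|^2=7/8$ and $\ip v\omega=3/4$. The inverse Cartan matrix gives these values at the other seven vertices $u$:
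\begin{equation}\label{eq:E7}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
u&0&\omega_1/2&\omega_3/3&\omega_4/4&\omega_5/3&\omega_6/2&\omega_7\\\hline
|u|^2=\ip u\omega&0&1/2&2/3&3/4&5/6&1&3/2\\
|u-v|^2&7/8&3/8&5/24&1/8&5/24&3/8&7/8
\end{array}
\end{equation}

\subsection*{Rotated layers}

Put $z=3/4,\ 21/20,\ 4/3,\ 9/8$ for $L=A_3,A_4,A_5,E_7$ respectively.

\begin{lemma}\label{lem:hole}
\textup{(a)} Let $L=A_3,A_5$ or $E_7$. If $\dist(t,L)^2>z$, then $t=\eta+\varepsilon$ with $\eta\in\omega+L$ and $N(\varepsilon)<1/2$.

\textup{(b)} Let $L=A_4$. Every $t$ can be written as $\eta+\varepsilon$, with $\eta\in L^*$ of class $\pm2$ and $\dist(t,L)^2\le\frac65-\frac25N(\varepsilon)$. If $\dist(t,L)^2>z$, this can be done with $N(\varepsilon)<1/4$.
\end{lemma}

\begin{proof}
We may assume $t=x\in\mathcal A$.

(a) Write $x=(1-s)\omega+sy$ with $y$ in the facet opposite $\omega$. Then $N(x-\omega)\le s$. We have $|y|^2\le3/4,\,4/3,\,1$ in the three cases. Also $|y-\omega|^2\ge1/2$, since $\omega-y$ has inner product $1$ with a simple root. Hence
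\[
|x|^2\le(1-s)R^2+s|y|^2-s(1-s)/2 .
\]
The right side is convex in $s$ and is at most $z$ at $s=1/2$ and at $s=1$. So $s<1/2$.

(b) Write $x=\sum\lambda_i\omega_i$ in barycentric coordinates. By symmetry assume $\lambda_2\ge\lambda_3$. Put $\eta=\omega_2$ and $s=1-\lambda_2$, so that $N(x-\eta)\le s$. From
$|x|^2=\sum\lambda_i|\omega_i|^2-\sum_{i<j}\lambda_i\lambda_j|\omega_i-\omega_j|^2$ we get
\[
\tfrac65-|x|^2\ge\tfrac25(1-\lambda_2-\lambda_3)+\tfrac45\sum_{i<j}\lambda_i\lambda_j .
\]
The last sum is at least $\lambda_3(1-\lambda_3)\ge\lambda_3/2$, and also at least $s(1-s)$. So $\frac65-|x|^2\ge\max\{\frac25s,\frac45s(1-s)\}$. For $s\ge1/4$ this maximum is at least $3/20$.
\end{proof}

\begin{lemma}\label{lem:rot}
If two congruent copies $X,X'$ of $L$ are not translates, then $\dist(X,X')^2\le z$.
\end{lemma}

\begin{proof}
Take $X=L$. The lattice of $X'$ is different from $L$ and has the same covolume. So $X'$ contains a progression $t+jy$ ($j\in\Z$) with $y\notin L$. Suppose $\dist(X,X')^2>z$, and write $t+jy=\eta_j+\varepsilon_j$ as in Lemma~\ref{lem:hole}.

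The vector $\eta_{j-1}-2\eta_j+\eta_{j+1}$ lies in $L$ and has $N<2$ in case (a). It lies in $L^*$ and has $N<1$ in case (b). So it vanishes. Hence $(\varepsilon_j)$ is a bounded arithmetic progression, so it is constant, and $\eta_j=\eta_0+jy$. In case (a) this gives $y\in L$. In case (b) the classes of the $\eta_j$ form a progression in $\Z/5$ confined to $\{2,3\}$, so again $y\in L$. This is a contradiction.
\end{proof}

Now take three layers of an $L$-layered packing. Suppose $X_1$ and $X_2$ are translates, say of $L$. Replacing $X_3$ by $y+L$, for any $y\in X_3$, does not decrease $q_{13}$ or $q_{23}$. So by \eqref{eq:pack} and Lemma~\ref{lem:rot}, the squared distances $a,b,c$ among the three base points satisfy one of the following.
\begin{itemize}
\item[(I)] There are vectors with $t_1+t_2+t_3=0$ whose representatives $x_1,x_2,x_3\in\mathcal A$ satisfy $a\ge2-|x_1|^2$, $b\ge2-|x_2|^2$, $c\ge2-|x_3|^2$.
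\item[(II)] $a,b,c\ge2-z$.
\end{itemize}

\subsection*{The inequalities}

\begin{lemma}\label{lem:A4}
If $L=A_4$, then $a+b+c\ge14/5$.
\end{lemma}

\begin{proof}
This is clear in case (II). In case (I) write $t_i=\eta_i+\varepsilon_i$ as in Lemma~\ref{lem:hole}(b). Since $\pm2\pm2\pm2\not\equiv0\pmod5$, the vector $\sum\eta_i=-\sum\varepsilon_i$ is a nonzero element of $L^*$. So $\sum N(\varepsilon_i)\ge1$ and $\sum|x_i|^2\le16/5$.
\end{proof}

The next inequality is of the kind that arises in the multiplicative eigenvalue problem for compact groups. We prove it directly.

\begin{lemma}\label{lem:per}
Let $L=A_3,A_5$ or $E_7$. In case \textup{(I)}, $\sum_i\ip{x_i}\omega\le2R^2$.
\end{lemma}

\begin{proof}
The function $M(y)=\max_{w\in W}\ip y{w\omega}$ is subadditive and $W$-invariant. Let $x\in\mathcal A$ and $w\in W$. Since $\omega+w\omega\in L$, we have $|(x-\omega)-w\omega|\ge|x|=|(x-\omega)+\omega|$. Expanding gives $M(x-\omega)\le R^2-\ip x\omega$.

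Choose $w_i$ with $t_i\in w_ix_i+L$. Then $y=\sum w_i(x_i-\omega)$ lies in $\omega+L$, and $M(y)\le3R^2-\sum\ip{x_i}\omega$. It remains to show that $M(y)\ge R^2$. Applying $W$, we may assume $y=\sum m_i\omega_i$ with integers $m_i\ge0$.

For $A_{2j-1}$ we have $\sum im_i\equiv j\pmod{2j}$. Hence $\ip y\omega=\frac12\sum m_i\min\{i,2j-i\}\ge j/2=R^2$. For $E_7$, one of $m_2,m_5,m_7$ is positive, because the other fundamental weights lie in $L$. All $\ip{\omega_i}\omega$ are positive, and for $i=2,5,7$ they are at least $3/2=R^2$.
\end{proof}

\begin{lemma}\label{lem:A35}
\textup{(a)} If $L=A_3$, then $(a,b,c)$ dominates the list $(1,1,2)$, $(1,\frac54,\frac54)$. In particular $a+b+c\ge7/2$ and $3a+3b+c\ge8$.

\textup{(b)} If $L=A_5$, then $5a+5b+c\ge7$. If moreover $a,b,c<7/6$, then $(a,b,c)$ dominates the list $(\frac23,\frac23,\frac23)$, $(\frac12,\frac23,\frac76)$.
\end{lemma}

\begin{proof}
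Let $L=A_{2j-1}$. Let $\varphi$ be the piecewise linear function on $[0,j]$ with $\varphi(d)=2-j/2+d^2/(2j)$ at the integers. It is convex and increasing. We claim that
\[
(a,b,c)\ge(\varphi(\delta_1),\varphi(\delta_2),\varphi(\delta_3))
\quad\text{for some }\delta_i\in[0,j]\text{ with }\textstyle\sum\delta_i\ge j .
\]
In case (II) take $\delta_i=1$, since $\varphi(1)=2-z$. In case (I), for $x=\sum\lambda_i\omega_i\in\mathcal A$ put $\delta=\sum\lambda_i|i-j|=j-2\ip x\omega$. Convexity gives $2-|x|^2\ge\sum\lambda_i\varphi(|i-j|)\ge\varphi(\delta)$, and Lemma~\ref{lem:per} gives $\sum\delta_i\ge j$.

Decrease the $\delta_i$ until their sum is $j$. Then $(\delta_i)$ is a convex combination of integer triples $(e_i)$ with sum $j$ and $e_i\in\{\lfloor\delta_i\rfloor,\lceil\delta_i\rceil\}$. Since $\varphi$ is linear between integers, $(a,b,c)$ dominates the triples $(\varphi(e_i))$.

For $j=2$ the integer triples are $(0,0,2)$ and $(0,1,1)$ up to order, which gives (a). For $j=3$ they are $(1,1,1)$, $(0,1,2)$ and $(0,0,3)$. These give the two triples in (b) and $(\frac12,\frac12,2)$. All their permutations satisfy $5a+5b+c\ge7$. If $a,b,c<7/6$, then all $\delta_i<2$, so $(0,0,3)$ does not occur.
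\end{proof}

\begin{lemma}\label{lem:E7}
If $L=E_7$, then either $a+b+c\ge3$, or $(a,b,c)$ dominates the list $(\frac12,\frac98,\frac98)$, $(\frac78,\frac78,\frac78)$.
\end{lemma}

\begin{proof}
Case (II) is immediate, so assume (I). We first show that every $x\in\mathcal A$ satisfies
\begin{equation}\label{eq:dich}
|x|^2\le\ip x\omega,\qquad\text{or else}\qquad |x|^2\le\tfrac78\ \text{ and }\ \ip x\omega\ge\tfrac58 .
\end{equation}
Let $f(x)=|x|^2-\ip x\omega$. For a vertex $u$ in \eqref{eq:E7},
\[
f(v+\theta(u-v))=(1-\theta)\big(\tfrac18-\theta|u-v|^2\big).
\]
Let $u'$ be the point of this edge with $\theta=1/(8|u-v|^2)$. The seven values of $|u'|^2=\ip{u'}\omega$ are $\frac9{14},\frac23,\frac7{10},\frac34,\frac45,\frac56,\frac67$. The hyperplane through the points $u'$ cuts $\mathcal A$ into two polytopes. One is the convex hull of all the $u$ and $u'$, and there $f\le0$ by convexity. The other is the convex hull of $v$ and the $u'$. There the second alternative holds, since it holds at the vertices. This proves \eqref{eq:dich}.

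Order the distances so that $1/2\le a\le b\le c$. If $b\ge9/8$, we are done. Otherwise $|x_1|^2,|x_2|^2>7/8$, so \eqref{eq:dich} gives $\ip{x_1}\omega\ge2-a$ and $\ip{x_2}\omega\ge2-b$. By Lemma~\ref{lem:per}, $\ip{x_3}\omega\le a+b-1$. Now apply \eqref{eq:dich} to $x_3$. The first alternative gives $c\ge3-a-b$. The second gives $c\ge9/8$ and $a+b\ge13/8$, so $(a,b,c)$ dominates $(\frac12,\frac98,\frac98)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The squared covering radius is additive over orthogonal sums. It equals $\lfloor(m+1)^2/4\rfloor/(m+1)$ for $A_m$, $m/4$ for $D_m$ with $m\ge4$, and $4/3,\,3/2,\,1$ for $E_6,E_7,E_8$. So $L$ is one of the eighteen lattices in Table~\ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llcccl}
\toprule
$L$&$n$&$g$&$h$&$\alpha^2$&comparison triples\\\midrule
$A_2$&4&$4/3$&$g$&$4/3$&$(\frac43,\frac43,\frac43)$\\
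$D_4,\ E_8$&6, 10&$1$&$g$&$3/4$&$(1,1,1)$\\
$A_2^2,\ E_6$&6, 8&$2/3$&$g$&$1/3$&$(\frac23,\frac23,\frac23)$\\
$A_1$&3&$3/2$&$g$&$2$&$(\frac32,\frac32,2)$\\
$A_1^2$&4&$1$&$g$&$1$&$(1,1,2)$\\
$A_1A_2$&5&$5/6$&$g$&$2/3$&$(\frac56,\frac56,\frac43)$\\
$A_4$&6&$4/5$&$g$&$3/5$&$(\frac45,\frac45,\frac65)$\\
$D_5$&7&$3/4$&$g$&$1/2$&$(\frac34,\frac34,1)$\\
$A_1D_4,\ D_6,\ A_1E_8$&7, 8, 11&$1/2$&$g$&$1/4$&$(\frac12,\frac12,1)$\\\midrule
$A_3$&5&$1$&$g$&$1$&$(1,1,2),\ (1,\frac54,\frac54)$\\
$A_5$&7&$1/2$&$2/3$&$1/3$&$(\frac12,\frac23,\frac76),\ (\frac23,\frac23,\frac23)$\\
$A_1A_3$&6&$1/2$&$3/4$&$3/8$&$(\frac12,\frac34,\frac54),\ (\frac12,\frac78,\frac78)$\\
$A_1^3,\ E_7$&5, 9&$1/2$&$1$&$1/2$&$(\frac12,1,\frac32),\ (\frac12,\frac98,\frac98),\ (\frac78,\frac78,\frac78)$\\
\bottomrule
\end{tabular}
\caption{Parameters for Theorem~\ref{thm:plane}.}\label{tab}
\end{table}

In every row $g=2-R^2$, $\alpha^2\le gh$ and $\alpha^2\det L=d_n$. Each comparison triple gives a triangle of area at least $\alpha/2$, by Heron's formula $16\Delta^2=2(ab+bc+ca)-a^2-b^2-c^2$.

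\subsection*{Upper bound}

By \eqref{eq:pack} the base points are distinct and satisfy (P1). We check (P2), which is vacuous when $h=g$. We also check that $(a,b,c)$ dominates the comparison triples whenever $a,b,c<D$. Such a triangle is acute by (P2), so Lemma~\ref{lem:pedoe} gives (P3). Theorem~\ref{thm:plane} then bounds the density by $1/(\alpha\sqrt{\det L})=d_n^{-1/2}$.

\emph{The upper block of the table.} The triple has the form $(g,g,s)$, and it is dominated as soon as $a+b+c\ge2g+s$. In the first three rows this is trivial. For the lattices with a factor $A_1$ it is Lemma~\ref{lem:AD}(a), and for $A_4$ it is Lemma~\ref{lem:A4}. For $D_5$ and $D_6$, both alternatives of Lemma~\ref{lem:AD}(b) give some $q_{ij}\le1$, so one of $a,b,c$ is at least $1$.

\emph{$A_3$ and $A_5$.} Use Lemma~\ref{lem:A35}. For $A_5$ we have $D=7/6$, and $5a+5b+c\ge7$ reads $c\ge D+5(D-a-b)$. This implies (P2).

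For the last two rows we use the following fact:
\begin{equation}\label{eq:hex}
\text{if }a,b,c\in[g,D]\text{ and }a+b+c\ge2D,\text{ then }(a,b,c)\text{ dominates }(g,h,D).
\end{equation}
Indeed, the section of $[g,D]^3$ by the plane $a+b+c=2D$ is the convex hull of the permutations of $(g,h,D)$.

\emph{$A_1^3$ and $E_7$.} Here $D=3/2$ and $k=1$. If $a+b+c\ge3$, then (P2) holds and \eqref{eq:hex} gives the domination. For $A_1^3$ this is always the case, by Lemma~\ref{lem:AD}(a). In the other alternative of Lemma~\ref{lem:E7}, the domination is given. Any two of $a,b,c$ then sum to at least $13/8>D$, so (P2) is vacuous.

\emph{$A_1A_3$.} Here $D=5/4$. Each layer has an axis, spanned by the two vectors $\pm\xi$ of squared length $1/2$ in its dual lattice.

Suppose the three axes coincide. Then $q_{ij}=q'_{ij}+q''_{ij}$, where $q'$ and $q''$ are the squared distances among three copies of $A_1$ and of $A_3$ respectively. We have $q'_{ij}\le1/2$ and $\sum q'\le1$. Lemma~\ref{lem:A35}(a), whose proof uses only \eqref{eq:pack}, applies to the numbers $2-q''_{ij}$. Hence $a+b+c\ge5/2=2D$ and $3a+3b+c\ge5=4D$. The second inequality gives (P2), and the first gives the domination by \eqref{eq:hex}.

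Otherwise at least two pairs of layers have different axes. For such a pair, the values of $\ip{\xi_i}\cdot$ on $X_j$ form a coset of a nontrivial subgroup of $\R/\Z$. They therefore come within $1/4$ of the value on $X_i$, and $q_{ij}\le2(1/4)^2+R(A_3)^2=9/8$. So $(a,b,c)$ dominates $(\frac12,\frac78,\frac78)$, and (P2) is vacuous because $\frac12+\frac78>D$.

\subsection*{Attainment}

Any lattice containing $L$ is $L$-layered. For $n\le8$, the Dynkin diagram of $L$ is an induced subdiagram of that of $\Lambda_n=A_3,D_4,D_5,E_6,E_7,E_8$.

For $n=9,10,11$, let $Y$ be the sublattice $A_1$, $A_2$, $D_3$ of $D_3\subset\Z^3$ respectively. Choose orthogonal roots $r_1,r_2,r_3$ of $E_8$, and form the lattice
\[
\Big\{\big(y/\sqrt2,\ x+\tfrac12\textstyle\sum y_ir_i\big):y\in Y,\ x\in E_8\Big\}.
\]
Its minimal squared norm is $2$, because the points $(\pm r_i\pm r_j)/2$ with $i\ne j$ are deep holes of $E_8$. Its determinant is $1,\,3/4,\,1/2$ respectively. It contains $E_8\supset E_7$. For $n=11$ it contains $A_1E_8$, as we see by taking $y=(2,0,0)$ and $x=-r_1$. \qed

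\section{Proof of Theorem~\ref{thm:eq}}

The set $S$ of base points is periodic, has density $1$, and satisfies (P1)--(P3) with $g=h=\alpha=1$. Run the proof of Theorem~\ref{thm:plane} on $S$, summing over one period. The Voronoi cells have average area $1$, so every estimate is an equality. Thus there are no isolated points. By Lemma~\ref{lem:corner}, every open corner is a right angle between edges of length $1$. By Lemmas~\ref{lem:pedoe} and~\ref{lem:A35}(a), every triangle of the graph, being acute, has squared sides $(1,\frac54,\frac54)$.

Walk along the boundary of a face, starting at an open corner. No closed corner is met, since a face with a closed corner is a triangle with three closed corners. So the walk traces a unit square, which contains no further point of $S$ by (P1). Hence every corner belongs to a face that is one of these triangles or a unit square. The union of these closed faces is nonempty, open and closed, so they tile the plane.

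It remains to compare the layers at the ends of an edge. Identify $A_3$ with $D_3$. Along an edge of length $1$ we have $q_{ij}=1>3/4$. By Lemma~\ref{lem:rot} the two layers are translates, and they differ by a deep hole. After an isometry they are $D_3$ and $D_3+(1,0,0)$, whose union is $\Z^3$.

If this edge belongs to a triangle, every point of the third layer has squared distance at least $3/4$ from $\Z^3$. So that layer lies in $\Z^3+(\frac12,\frac12,\frac12)$. Its lattice is generated by vectors of $\Z^3$ of squared norm $2$ and has covolume $2$, so it is $D_3$.

Every edge has length $1$ or lies in a triangle. So the layers at the ends of any edge are translates by a vector of their common dual lattice. The graph is connected, and the theorem follows. \qed

\end{document}
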